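\documentclass[aps,reprint,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\lh}{\hat\lambda}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The planted XY model: exact phase diagram and full replica symmetry breaking in the mixed phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The planted XY model is the posterior measure of angular synchronization with a possibly mismatched signal to noise ratio. Chen, Huang, Piccioli and Zdeborov\'a analyzed it in the replica symmetric (RS) and one-step replica symmetry breaking (1RSB) approximations, and asked whether 1RSB is exact in the region where approximate survey propagation converges. We prove that it is not, and we determine the phase diagram for all values of the parameters. Our main result is that the Parisi measure of the mean field gauge glass has connected support at every positive temperature and in every uniform field. It is either one atom, or a smooth positive density on an interval together with endpoint atoms. It follows that no finite number of RSB steps gives the free entropy anywhere in the mixed phase, which extends from the weak recovery threshold exactly up to the RS stability line. The proof combines shape inequalities for the planar Parisi equation with one integration by parts, and can be checked by hand.
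\end{abstract}
\maketitle

\section{Introduction}

In angular synchronization one estimates $N$ phases from noisy measurements of their differences \cite{singer}. For Gaussian noise the posterior is a fully connected XY gauge glass with a ferromagnetic bias. It has two parameters, the true signal to noise ratio $\lambda$ and the value $\lh$ assumed by the statistician. The Nishimori line $\lambda=\lh$ is replica symmetric and well understood \cite{javanmard,perry,yang}.

Chen, Huang, Piccioli and Zdeborov\'a \cite{chpz} studied the whole $(\lambda,\lh)$ plane. From approximate message passing (AMP) they obtained an RS phase diagram with paramagnetic, ferromagnetic, spin glass and mixed phases. In the last two the RS solution is unstable, and they computed a 1RSB solution by approximate survey propagation (ASP). They observed that ASP converges in part of this region, notably in the mixed phase, unlike in the Sherrington--Kirkpatrick (SK) model. They left open whether the 1RSB solution is exact there, which would give a continuous transition into a 1RSB phase.

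A variational formula for the free entropy follows from the theory of vector spin glasses \cite{panvec,chenmourrat,chenconv,chenissa}; see \cite{camilli} for mismatched inference with Ising spins. The formula does not tell how many RSB steps its minimizer has. For the SK model this question was settled only recently. Auffinger, Chen and Zeng \cite{acz} showed that infinitely many steps are needed at zero temperature. Lopatto proved that the de Almeida--Thouless (AT) line \cite{at} is exact \cite{lopAT}, and that the Parisi measure is supported on an interval, both without a field \cite{lop0} and with one \cite{loph}. The zero temperature support is determined in \cite{chen0}, and the vertical ferromagnetic boundary predicted by Toulouse \cite{toulouse} is studied by Pei \cite{pei}. These results concern Ising spins. For vector spins in a random field an AT line was obtained by the replica method in \cite{sharma}. We know of no earlier determination of the Parisi measure of XY spins in a nonzero uniform field, which is what the mixed phase requires.

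Here we determine this measure and answer the question of \cite{chpz}. Three ideas are taken from Lopatto \cite{loph}: the reduction to the sign of a third derivative, the comparison with a free Brownian motion, and the log-convexity of a density ratio in the squared radius. His estimates are one-dimensional. In the plane the Hessian of the Parisi solution has two coupled eigenvalues, both with algebraic tails. The new ingredients are the inequalities that relate these eigenvalues (Lemma~\ref{lem:shape}), the way the external field is controlled (Lemma~\ref{lem:field}), and the proof of positivity (Proposition~\ref{prop:main}).

Section~\ref{sec:model} sets up the model and its Parisi functional. The results are stated in section~\ref{sec:diagram}, proved in section~\ref{sec:rsb} and discussed in section~\ref{sec:disc}. The supporting lemmas are proved in the appendices.

\section{Definition of the model}\label{sec:model}

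Fix $\lambda,\lh>0$. The spins $x_1,\dots,x_N$ are complex numbers of modulus one. After a gauge transformation that sends the signal to $(1,\dots,1)$, the model of \cite{chpz} is
\begin{equation}
H(x)=2\sqrt{\frac{\lh}{N}}\sum_{i<j}\operatorname{Re}(Y_{ij}\overline{x_i}x_j),\qquad
Y_{ij}=\sqrt{\frac\lambda N}+W_{ij},\qquad
Z_N=e^{-N\lh/2}\int e^{H(x)}dx .
\end{equation}
The $W_{ij}$ are independent standard complex Gaussians and $dx$ is the uniform probability measure. The constant in $Z_N$ matches the free entropies of \cite{chpz}. The overlap with the signal is $m_N=N^{-1}\sum_ix_i$. We identify $\mathbb C$ with $\mathbb R^2$ and put
\[
L=2\lh,\qquad \gamma=\sqrt{\lambda\lh},\qquad u_0(X)=\log I_0(|X|).
\]

For a probability measure $\mu$ on $[0,1]$ let $\zeta(t)=\mu([0,t/L])$, and let $u=u_\mu$ solve the Parisi equation on $[0,L]\times\mathbb R^2$,
\begin{equation}\label{eq:pde}
\partial_tu+\tfrac12\big(\Delta u+\zeta(t)|\nabla u|^2\big)=0,\qquad u(L,\cdot)=u_0 .
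\end{equation}
The solution is radial, and we also write it as a function of $r=|X|$. For a step function $\zeta$ it is given by the Cole--Hopf transformation, and in general by approximation of $\zeta$ in $L^1$. We use its standard regularity \cite[Sec.~2]{chenpde}: $|\nabla u|\le1$, spatial derivatives of each positive order are bounded uniformly in $\mu$, and $u$ and these derivatives converge uniformly under such approximations. The Parisi functional in a field $h\ge0$ is
\begin{equation}\label{eq:P}
P(\mu,h)=u_\mu(0,h)-\lh+\frac{\lh}{2}\int q^2\,d\mu(q).
\end{equation}
The following is a specialization of results of H.-B.~Chen \cite{chenconv,chenpde}; see Appendix~\ref{app:free}.

\begin{proposition}\label{prop:free}
The functional $P(\cdot,h)$ is convex and has a unique minimizer $\mu_h$. With $\cP(h)=P(\mu_h,h)$,
\begin{equation}\label{eq:free}
\Phi:=\lim_{N\to\infty}\frac1N\EX\log Z_N=\max_{m\ge0}\big[\cP(2\gamma m)-\gamma m^2\big].
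\end{equation}
Under the averaged Gibbs measure, the distance from $|m_N|$ to the set of maximizers tends to zero in probability.
\end{proposition}

Let $\Phi_k\ge\Phi$ be the value of \eqref{eq:free} when $\mu$ is restricted to measures with at most $k+1$ atoms. This is the $k$-RSB prediction. For $\mu=\delta_q$, the quantity $P(\mu,2\gamma m)-\gamma m^2$ is the RS free entropy of \cite{chpz}. For $\mu=s\delta_q+(1-s)\delta_{q+\Delta}$ it is their $\Phi_{\rm 1RSB}(s)/s$.

Let $Z$ be a standard Gaussian vector in $\mathbb R^2$ and $X=he_1+\sqrt{Lq}\,Z$. With $h=2\gamma m$, the fixed point equations of the AMP state evolution and the stability coefficient of \cite{chpz} read
\begin{equation}\label{eq:SE}
q=\EX|\nabla u_0(X)|^2,\qquad m=\EX\,\partial_1u_0(X),\qquad c=1-L\,\EX|\nabla^2u_0(X)|^2 .
\end{equation}
Norms of tensors are Euclidean throughout.

\section{The exact phase diagram}\label{sec:diagram}

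\begin{theorem}\label{thm:diagram}
For all $\lambda,\lh>0$ the maximizer $m$ in \eqref{eq:free} is unique, so $|m_N|\to m$. Both $m$ and the Parisi measure $\mu=\mu_{2\gamma m}$ are continuous in $(\lambda,\lh)$. For every $\lh>1$ there is a finite $\lambda_{\rm AT}(\lh)>1$ such that the phases are as follows.
\begin{itemize}
\item \textbf{Paramagnetic phase}, $\lh\le1$ and $\lambda\le1/\lh$. Here $m=0$ and $\mu=\delta_0$.
\item \textbf{Spin glass phase}, $\lh>1$ and $\lambda\le1$. Here $m=0$ and $\supp\mu=[0,q_+]$ with $0<q_+<1$.
\item \textbf{Mixed phase}, $\lh>1$ and $1<\lambda<\lambda_{\rm AT}(\lh)$. Here $m>0$ and $\supp\mu=[q_-,q_+]$ with $0<q_-<q_+<1$.
\item \textbf{Ferromagnetic phase}, all other parameters. These are exactly the parameters for which \eqref{eq:SE} has a solution with $m>0$ and $c\ge0$. This solution gives the true $m$, and $\mu=\delta_q$.
\end{itemize}
In the paramagnetic and ferromagnetic phases, $\Phi$ is the RS free entropy at $(m,q)$. In the spin glass and mixed phases, $\Phi<\Phi_k$ for every finite $k$.
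\end{theorem}

Theorem~\ref{thm:diagram} is a consequence of our main result, which describes the gauge glass in a fixed field.

\begin{theorem}\label{thm:field}
For every $\lh>0$ there is a finite $h_{\rm AT}\ge0$, positive if and only if $\lh>1$, with the following properties.

(i) $\mu_h=\delta_q$ if and only if $q$ solves the first equation in \eqref{eq:SE} and $c\ge0$. Such a $q$ exists if and only if $h\ge h_{\rm AT}$.

(ii) For $0\le h<h_{\rm AT}$ there are $0\le q_-<q_+<1$ such that
\[
\mu_h=w_-\delta_{q_-}+\varrho(q)\mathbf 1_{(q_-,q_+)}(q)\,dq+w_+\delta_{q_+},
\]
where $\varrho$ is smooth and strictly positive on $(q_-,q_+)$ and $w_+\ge1/4$. If $h>0$ then $q_->0$ and $w_->0$. If $h=0$ then $q_-=w_-=0$.
\end{theorem}

\section{Full RSB analysis}\label{sec:rsb}

\subsection{Optimality conditions}

Fix $h\ge0$ and any $\mu$. The cavity field is the diffusion $dX_t=\zeta(t)\nabla u(t,X_t)dt+dB_t$ with $X_0=he_1$, where $B$ is a planar Brownian motion. Inside expectations, functions are evaluated at $(t,X_t)$. Define
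\[
\Gamma(t)=\EX|\nabla u|^2,\qquad D(t)=\Gamma(t)-t\dot\Gamma(t),\qquad A(t)=\EX|\nabla^3u|^2,\qquad G(t)=\EX\tr(\nabla^2u)^3,
\]
where a dot denotes $d/dt$. For $\mathcal L=\partial_t+\frac12\Delta+\zeta\nabla u\cdot\nabla$, differentiating \eqref{eq:pde} gives
\[
\mathcal Lu_i=0,\qquad \mathcal Lu_{ij}=-\zeta u_{il}u_{lj},\qquad
\mathcal Lu_{ijk}=-\zeta(u_{ijl}u_{lk}+u_{ikl}u_{lj}+u_{jkl}u_{li}),
\]
with repeated indices summed. The second identity and $\nabla^2u_0\succ0$ show that $\nabla^2u\succ0$. It\^o's formula gives $\dot\Gamma=\EX|\nabla^2u|^2$ and, almost everywhere,
\begin{equation}\label{eq:ito}
\ddot\Gamma=A-2\zeta G,\qquad \dot A-2\zeta\dot G=J:=\EX\big[|\nabla^4u|^2-12\zeta\,u_{ijk}u_{ijl}u_{kl}+6\zeta^2\tr(\nabla^2u)^4\big].
\end{equation}
More generally, the expectation of a polynomial in the spatial derivatives of $u$ is Lipschitz in $t$. Its derivative has the form $M_1+\zeta M_2$, where $M_1,M_2$ are expectations of the same kind. On an interval where $\zeta$ is constant, $\Gamma$ is therefore smooth and $\dddot\Gamma=J$.

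The optimality conditions are derived as for Ising spins \cite{jt,loph}. The difference $v=u_\nu-u_\mu$ solves
\[
\partial_tv+\tfrac12\Delta v+\tfrac12\zeta_\nu(\nabla u_\nu+\nabla u_\mu)\cdot\nabla v=-\tfrac12(\zeta_\nu-\zeta_\mu)|\nabla u_\mu|^2 .
\]
By the Feynman--Kac formula, the derivative of $P(\cdot,h)$ at $\mu$ in the direction $\nu-\mu$ is
\[
\frac12\int\Psi(Lq)\,d(\nu-\mu)(q),\qquad \Psi(t)=\int_t^L\Big(\Gamma(t')-\frac{t'}L\Big)dt'.
\]
By convexity, $\mu=\mu_h$ if and only if every point of $\mathcal S=L\supp\mu$ minimizes $\Psi$ on $[0,L]$. In that case $L\notin\mathcal S$, because $\Gamma(L)<1$, and
\begin{equation}\label{eq:opt}
\Gamma(t)=t/L,\qquad \dot\Gamma(t)\le1/L,\qquad D(t)\ge0\qquad(t\in\mathcal S).
\end{equation}
This includes the case $t=0$, where minimality and $\Gamma\ge0$ force $\Gamma(0)=0$. In particular $0\notin\mathcal S$ when $h>0$.

The central estimate holds for every $\mu$, optimal or not.

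\begin{proposition}\label{prop:main}
If $0<t<L$, $\zeta(t)>0$ and $D(t)\le0$, then $J(t)>0$.
\end{proposition}

\subsection{Radial variables}

A prime denotes the derivative in $y=r^2/2$, so that $r^2f'=r\partial_rf$. Smooth radial functions are smooth in $y\ge0$. The eigenvalues of $\nabla^2u$ are $T=u_r/r=u'$ and $C=u_{rr}$. Put
\[
a=-T',\qquad b=-C',\qquad w=b-2a,\qquad k=C_{rr},\qquad \omega=C/T,\qquad \sigma=1-\omega .
\]
Then
\begin{equation}\label{eq:rules}
r^2a=T-C,\qquad r^2a'=b-3a,\qquad (r^2b)'=b-k .
\end{equation}
At the point $(r,0)$, the nonzero derivatives of orders three and four are $u_{111}=-rb$, $u_{122}=-ra$, $u_{1111}=k$, $u_{1122}=-w$ and $u_{2222}=-3a$, up to permutations. Hence $A=\EX[r^2(b^2+3a^2)]$ and
\begin{equation}\label{eq:J}
J=\EX\big[k^2+6w^2+9a^2-12\zeta M+6\zeta^2T^4(1+\omega^4)\big],\qquad M=r^2Cb^2+(T-C)(C+2T)a .
\end{equation}
A subscript $0$ on these quantities refers to the terminal function $u_0$. We also write
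\[
\kappa=h/t,\qquad \beta(\xi)=\xi^2T_0(\xi)=\xi I_1(\xi)/I_0(\xi),\qquad \eta(\xi)=\xi^4a_0(\xi).
\]
The next three lemmas are proved in Appendices~\ref{app:shape}, \ref{app:density} and \ref{app:field}.

\begin{lemma}\label{lem:shape}
For every $\mu$, $t$ and $r>0$ we have $a>0$, $b\ge0$, $0<\omega<1$ and
\begin{equation}\label{eq:K}
Ck\ge r^2b(a+b)-3aC .
\end{equation}
Moreover $(1-\omega^2)/(r^2\omega^2)$ is nondecreasing in $r$, and $\sigma/(r^4\omega)$ is nonincreasing in $r$.
\end{lemma}

\begin{lemma}\label{lem:density}
Let $\zeta$ be a step function and $t>0$. The density $p$ of $|X_t|^2/2$ is smooth and positive, $(\log p)'$ is bounded, and
\[
(\log p)''\ge-\zeta(t)\,a-\eta(\kappa r)/r^4 .
\]
\end{lemma}

\begin{lemma}\label{lem:field}
If $t>0$ and $D(t)\le0$, then $2\omega(1+\omega)\,\eta(\kappa r)\le\sigma$ for all $r>0$.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:main}}

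\emph{Step 1: integration by parts.} Write $\zeta=\zeta(t)$ and define
\[
g=2r^2C(T^2-C^2)\ge0,\qquad f=g'+7C(T-C)^2 .
\]
By \eqref{eq:rules}, $f=r^2b(6C^2-2T^2)+7CT^2-10C^2T+3C^3$. Both $f$ and $g$ vanish at $r=0$. A second use of \eqref{eq:rules} gives
\begin{equation}\label{eq:lin}
12M+f'=T^2\big[(2-6\omega^2)k+(-5+16\omega-3\omega^2)w+(14+6\omega-8\omega^2)a\big].
\end{equation}
The term $r^2Cb^2$ has cancelled, and the right side is linear in $(k,w,a)$.

Suppose first that $\mu$ has finitely many atoms, and let $\ell=(\log p)'$. The function $p(f-\ell g)$ vanishes at $y=0$ and at infinity. Integrating its derivative and then maximizing over the value of $\ell$, we get
\[
0=\EX\big[f'-\ell'g+\ell(f-g')-\ell^2g\big]\le\EX\Big[f'-\ell'g+\frac{(f-g')^2}{4g}\Big].
\]
Lemma~\ref{lem:density} and $r^2a=T\sigma$ turn this into
\begin{equation}\label{eq:ibp}
0\le\EX\Big[f'+2\zeta T^4\omega\sigma^2(1+\omega)+aT^2\Big(2\omega(1+\omega)\eta(\kappa r)+\frac{49\,\omega\sigma^2}{8(1+\omega)}\Big)\Big].
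\end{equation}
For general $\mu$, approximate its distribution function by step functions with the same value at $t$. The diffusions converge by Gronwall's lemma. The integrands converge locally uniformly and are uniformly $O(1+r)$. So \eqref{eq:ibp} holds for every $\mu$.

Now use $D(t)\le0$. By Lemma~\ref{lem:field} and $(1+\omega)(7-3\omega)\ge7>49/8$, the last parenthesis in \eqref{eq:ibp} is at most
\begin{equation}\label{eq:cost}
\sigma+\omega\sigma^2(7-3\omega).
\end{equation}

\emph{Step 2: the shape constraint.} From $r^2(b-3\omega a)^2\ge0$ we have $r^2b^2\ge T\sigma(6\omega b-9\omega^2a)$. Insert this in \eqref{eq:K}, divide by $T$ and substitute $b=w+2a$:
\begin{equation}\label{eq:con}
\omega k-\sigma(1+6\omega)w-(2+7\omega-21\omega^2+9\omega^3)a\ge0 .
\end{equation}
From \eqref{eq:J} subtract $\zeta$ times the right side of \eqref{eq:ibp}, and also the expectation of $4\zeta T^2\sigma$ times the left side of \eqref{eq:con}. With \eqref{eq:lin} and \eqref{eq:cost} this yields
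\[
J\ge\EX\Big[k^2+6w^2+9a^2-\zeta T^2(p_1k+p_2w+p_3a)+\zeta^2T^4\big(6+6\omega^4-2\omega\sigma^2(1+\omega)\big)\Big],
\]
where
\[
p_1=2+4\omega-10\omega^2,\qquad p_2=-9+41\omega^2-24\omega^3,\qquad p_3=7-8\omega+87\omega^2-107\omega^3+33\omega^4 .
\]

\emph{Step 3: one polynomial.} Completing the three squares gives $J\ge\zeta^2\,\EX[T^4\Pi(\omega)]/72$, with
\[
\Pi=432(1+\omega^4)-144\,\omega\sigma^2(1+\omega)-18p_1^2-3p_2^2-2p_3^2 .
\]
In the variable $z=\omega/\sigma>0$,
\[
p_1=\sigma^2(2+8z-4z^2),\quad p_2=\sigma^3(-9-27z+14z^2+8z^3),\quad p_3=\sigma^4(7+20z+105z^2+71z^3+12z^4).
\]
Expanding, with $1=\sigma(1+z)$, we find
\[
\sigma^{-8}\Pi=(19-56z-698z^2+4120z^3)+z^4(1739-984z+466z^2)+720z^7+96z^8 .
\]
The inequality of arithmetic and geometric means gives $72z\le8+864z^3$ and $756z^2\le7+3024z^3$. So the first parenthesis is at least $4+232z^3$. The second is positive because $984^2<4\cdot1739\cdot466$. Thus $\Pi>0$, and $J>0$. \qed

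\subsection{Proof of Theorem~\ref{thm:field}}

Take $\mu=\mu_h$. The first two steps follow \cite{loph}, with Proposition~\ref{prop:main} as the input.

\emph{There are no gaps.} Suppose that $t_1<t_2$ lie in $\mathcal S$ and that $(t_1,t_2)$ does not meet $\mathcal S$. On this interval $\zeta$ is a positive constant. At an interior minimum of $D$ we have $\dot D=-t\ddot\Gamma=0$, and hence $0\le\ddot D=-tJ$. By Proposition~\ref{prop:main}, $D$ must be positive there. Since $D\ge0$ at both ends, $D>0$ on all of $(t_1,t_2)$.

The derivative of $\Gamma/t$ is $-D/t^2$, so $\Gamma/t$ is strictly decreasing on $(t_1,t_2)$. But by \eqref{eq:opt} it equals $1/L$ at $t_2$, and its limit at $t_1$ is at most $1/L$, also when $t_1=0$. This is a contradiction. Hence $\mathcal S=[t_-,t_+]$ with $t_+<L$.

We have seen that $t_->0$ if $h>0$. Suppose $h=0$ and $t_->0$. Then $\zeta=0$ on $[0,t_-)$, so $D(t_-)=-\int_0^{t_-}tA\,dt$. For $t>0$ we have $A(t)>0$, since $X_t$ has full support and a strictly convex function with bounded gradient is not quadratic. Thus $D(t_-)<0$, contradicting \eqref{eq:opt}. So $t_-=0$ when $h=0$.

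\emph{The density and the atoms.} Suppose $t_-<t_+$. On $\mathcal S$ we have $\Gamma=t/L$ and $D=0$. By \eqref{eq:ito} and right continuity,
\begin{equation}\label{eq:zeta}
\zeta=A/(2G)\qquad\text{on }[t_-,t_+).
\end{equation}
In particular $\zeta$ is Lipschitz there. If $\zeta$ is $C^j$ on $(t_-,t_+)$, the remark after \eqref{eq:ito} shows that $A$ and $G$ are $C^{j+1}$. So $\zeta$ is smooth, as in \cite{ac}. Differentiating \eqref{eq:zeta} gives $2G\dot\zeta=J$, which is positive by Proposition~\ref{prop:main}.

The mass at the lower end is $A(t_-)/(2G(t_-))$. It is positive if $h>0$, and zero if $h=0$ because $\nabla^3u(0,0)=0$. On $[t_+,L]$ we have $\zeta=1$ and $u=u_0+(L-t)/2$. There $A\le\frac32G$ by \eqref{eq:top} of Appendix~\ref{app:bessel}. Hence $\zeta(t_+-)\le3/4$, that is, $w_+\ge1/4$.

\emph{The RS criterion.} Let $\mu=\delta_q$ and $t_0=Lq$. Then $\Gamma(t_0)$ is the right side of the first equation in \eqref{eq:SE}, and $\dot\Gamma(t_0)=(1-c)/L$. So the conditions in (i) are necessary by \eqref{eq:opt}. Conversely, assume that they hold. We have $\ddot\Gamma=A\ge0$ before $t_0$ and $\ddot\Gamma=A-2G<0$ after $t_0$. Thus $\dot\Gamma\le1/L$ everywhere. The function $\Gamma-t/L$ is then nonincreasing and vanishes at $t_0$. So $t_0$ minimizes $\Psi$, and $\delta_q=\mu_h$.

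\emph{The threshold.} A solution $q$ of the first equation in \eqref{eq:SE} exists by the intermediate value theorem. If $\lh\le1$ it has $c\ge0$, since $|\nabla^2u_0|^2\le1/2$. So $h_{\rm AT}=0$.

Let $\lh>1$. For $h>0$ put $t=Lq>0$ and $\theta=h/\sqrt t$. The equation becomes
\[
L^{-1}=t^{-1}\,\EX\big|\nabla u_0\big(\sqrt t(\theta e_1+Z)\big)\big|^2 .
\]
The right side is strictly decreasing in $t$, because $T_0$ is decreasing. It is strictly increasing in $\theta$, because $|\theta e_1+Z|$ is stochastically increasing. Along the solutions, $t$ and $\theta$ therefore increase together, and so both increase with $h=\theta\sqrt t$. Since $C_0^2+T_0^2$ decreases to zero, $c$ increases with $h$ and tends to $1$.

The set of $h$ for which $\mu_h$ is a point mass is closed, because $\mu_h$ is weakly continuous in $h$ by uniqueness and compactness. It does not contain $0$: we know that $0\in\supp\mu_0$, and $h=q=0$ gives $c=1-\lh<0$. So this set is $[h_{\rm AT},\infty)$ with $0<h_{\rm AT}<\infty$. \qed

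\subsection{Proof of Theorem~\ref{thm:diagram}}

In the variable $y=h^2/2$, the function maximized in \eqref{eq:free} is $\cP-y/(2\gamma)$. Each $P(\mu,\cdot)$ is strictly concave in $y$, since $a>0$. The minimum over $\mu$ is attained, so $\cP$ is strictly concave in $y$ as well. The maximizer is therefore unique, and the continuity of $m$ and $\mu$ follows by compactness.

Since $\mu_h$ is unique, the envelope theorem gives $d\cP/dy=\chi(h)$, where $\chi(h)$ is the value of $T$ at $(0,h)$ for the measure $\mu_h$. The function $\chi$ is continuous, positive, strictly decreasing and at most $1/h$.

If $\lh\le1$ then $\mu_0=\delta_0$ and $\chi(0)=1/2$. If $\lh>1$ then, at $h=0$, Theorem~\ref{thm:field} gives $\Gamma=t/L$ near $t=0$. Hence $2\chi(0)^2=\dot\Gamma(0)=1/L$ and $\chi(0)=1/(2\sqrt{\lh})$. This is Toulouse's mechanism \cite{toulouse,pei}. In both cases
\[
m>0\iff\chi(0)>\frac1{2\gamma}\iff\lambda>\max(1,1/\lh).
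\]
Above this threshold, $h=2\gamma m$ is the unique solution of $\chi(h)=1/(2\gamma)$. It increases strictly and continuously from $0$ to $\infty$ with $\lambda$. For $\lh>1$ we define $\lambda_{\rm AT}$ by $h=h_{\rm AT}$. Theorem~\ref{thm:field} now gives the form of $\mu$ in all four phases.

If $h>0$ and $\mu_h=\delta_q$, the equation $\chi(h)=1/(2\gamma)$ is the second equation in \eqref{eq:SE}. Together with Theorem~\ref{thm:field}(i), this proves both directions of the characterization of the ferromagnetic phase. Finally, the measures with at most $k+1$ atoms form a compact set. In the spin glass and mixed phases this set does not contain the unique minimizer $\mu_{2\gamma m}$, so $\Phi_k>\Phi$. \qed

\section{Discussion}\label{sec:disc}

The planted XY model has no phase with a finite, nonzero number of RSB steps. The stability line of \cite{chpz} is the true boundary of the ferromagnetic phase, and full RSB begins immediately beyond it. For instance, at $\lh=2$ those authors locate this line numerically at $\lambda\approx1.105$ and find that ASP converges on an interval below it. Theorem~\ref{thm:diagram} shows that $\Phi_1$ is strictly larger than the true free entropy for every $\lambda<\lambda_{\rm AT}(2)$. Convergence of ASP is thus not a test for the exactness of 1RSB. The theorem also places the lower boundary of the mixed phase, which \cite{chpz} could only approximate, at $\lambda=1$.

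Our statements about RSB concern the minimizer of the Parisi functional. We have not identified it with the overlap law of the unperturbed Gibbs measure, and we make no claim about the convergence of the algorithms. The limit $\lh=\infty$ and synchronization over other groups are not treated here.

\appendix

\section{The terminal function}\label{app:bessel}

For any profile with $a>0$ define
\[
R=b/a,\qquad \rho=R/\omega,\qquad K=\frac{a+b}{C},\qquad V=\frac{1-\omega^2}{r^2\omega^2}=\frac{a(T+C)}{C^2}.
\]
At the origin $R=\rho=3$. The rules \eqref{eq:rules} give
\begin{equation}\label{eq:ode}
r^2\omega'=\sigma(\omega-R),\qquad
r^2R'=(1+R)\Big(3-\rho+\frac{r^2K'}K\Big),\qquad
\frac{yV'}{V}=\frac{R-2\omega-\omega^2}{\omega(1+\omega)},
\end{equation}
the second wherever $K\neq0$. They also show that $K'\le0$ is equivalent to \eqref{eq:K}.

In the rest of this appendix $u=u_0$. Its Hessian is the covariance matrix of a von Mises law, so it is positive definite. Bessel's equation and its derivative read
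\begin{equation}\label{eq:bessel}
T+C+r^2T^2=1,\qquad a+b=2TC .
\end{equation}
The product formula for $I_0$ gives $T=\sum_n2/(r^2+j_n^2)$, where the $j_n$ are the positive zeros of the Bessel function $J_0$. So $a$ is positive and decreasing, with $a(0)=1/8$, and $R\le3$ by \eqref{eq:rules}. Also $K=2T$ is decreasing, with $r^2K'/K=-\sigma$.

For $S=R-2\omega-\omega^2$, equations \eqref{eq:ode} give
\[
r\partial_rS+\Big(\frac{1+R}\omega-2(1-\omega^2)\Big)S=2\omega(1+\omega)(1-\omega^2)\ge0 .
\]
The coefficient of $S$ tends to $4$ at the origin, so the integrating factor vanishes there. Hence $S\ge0$. This means $V'\ge0$, and it implies $b\ge0$. From $0\le R\le3$ and \eqref{eq:bessel} we get
\begin{equation}\label{eq:top}
|\nabla^3u_0|^2=T\sigma a(R^2+3)\le3T\sigma(a+b)=6\sigma\omega T^3\le\tfrac32\tr(\nabla^2u_0)^3 .
\end{equation}

The first equation in \eqref{eq:bessel} at $r=\xi$ reads $\xi^2=\beta^2+\beta(1+\omega)$. The second, with $b\ge0$, gives $\sigma\le2\beta\omega$, that is, $\sigma\le2\beta/(1+2\beta)$. Since $\eta=\beta\sigma$, we obtain
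\begin{equation}\label{eq:beta}
\beta^2+\beta\le\xi^2\le\beta^2+2\beta,\qquad \eta\le\frac{2\beta^2}{1+2\beta},\qquad \eta\le\frac{\xi^4}8 .
\end{equation}

\section{Free entropy computation}\label{app:free}

We prove Proposition~\ref{prop:free}. Give $W$ independent standard real Gaussian diagonal entries. This adds to $H$ a centered term that does not depend on $x$. Then $H=H_0+\gamma N|m_N|^2-\gamma$, where $H_0$ is centered Gaussian with covariance $N\lh\,|N^{-1}\sum_i\overline{x_i}\tilde x_i|^2$. In terms of the real $2\times2$ overlap matrix $Q$, this covariance is $N\Xi(Q)$ with
\[
\Xi(Q)=\lh\big[(\tr Q)^2+(Q_{12}-Q_{21})^2\big].
\]
The polynomial $\Xi$ is nonnegative, convex, invariant under transposition and zero at the origin. On positive semidefinite matrices, $\Xi$ and $\nabla\Xi(Q)=L(\tr Q)I$ are increasing. These are the hypotheses of \cite[Theorem~1.1]{chenconv}. The self-overlap correction used there is our constant $-N\lh/2$. That theorem states that
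\[
\Phi=\sup_{v\in\mathbb R^2}\ \inf_{X\in\mathbb R^2}\big[\inf_\pi\mathsf P(\pi,X)-v\cdot X+\gamma|v|^2\big],
\]
where $\pi$ ranges over increasing paths of positive semidefinite matrices and, with $q=\tr\pi$,
\[
\mathsf P(\pi,X)=\EX\log\iint e^{(\mathsf w(\alpha)+X)\cdot x-\lh q(1)}\,dx\,d\mathfrak R(\alpha)+\frac{\lh}2\int_0^1q(s)^2ds .
\]
Here $\mathfrak R$ is the Ruelle cascade with uniformly distributed overlap $\alpha\wedge\tilde\alpha$, and $\mathsf w$ is Gaussian with covariance $Lq(\alpha\wedge\tilde\alpha)I$. Moreover $\inf_\pi\mathsf P(\pi,X)$ is convex in $X$ and is the limiting free entropy of $H_0+NX\cdot m_N$ \cite[Lemmas~2.1 and 2.2]{chenconv}.

The path enters only through its trace $q$. By Gaussian interpolation the first term of $\mathsf P$ is $\lh$-Lipschitz in $q\in L^1$, so replacing $q$ by $\min(q,1)$ does not increase $\mathsf P$. Let $\mu$ be the law of $q$ under Lebesgue measure. The cascade recursion \cite[Theorem~2.9]{panbook} identifies the first term with $u_\mu(0,X)-\lh$. Thus $\inf_\pi\mathsf P(\pi,X)=\cP(|X|)$. Writing $\gamma|v|^2=\sup_{\tilde v}(2\gamma v\cdot\tilde v-\gamma|\tilde v|^2)$ and using convex duality gives \eqref{eq:free}.

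Theorem~1.2 of \cite{chenpde} states that the Parisi functional is strictly convex in the measure, with a unique minimizer, along any fixed Lipschitz path on which $\nabla\Xi$ has a positive definite derivative. We apply it to a linear path of trace $q\in[0,1]$, where this derivative is $LI$, with the field absorbed in the spin distribution.

For the last claim, let $\mathcal K$ be a closed subset of the unit disc on which $|v|$ is never a maximizer. Cover it by finitely many discs of radius $\varepsilon$ centered in $\mathcal K$. When $m_N$ lies in the disc with center $v$, we have $|m_N|^2\le2v\cdot m_N-|v|^2+\varepsilon^2$. These configurations thus have free entropy at most $\cP(2\gamma|v|)-\gamma|v|^2+\gamma\varepsilon^2$, which is less than $\Phi$ for small $\varepsilon$. By Gaussian concentration their Gibbs weight tends to zero in probability. \qed

\section{Shape of the Parisi solution}\label{app:shape}

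We prove Lemma~\ref{lem:shape}. Until the last paragraph, $\zeta$ is a step function. We use the backward time $\tau=L-t$, in which $\zeta$ is nonincreasing. Evolution equations are written on the intervals where $\zeta$ is constant.

\subsection{Preliminaries}

We use the following maximum principle. Let $v(\tau,y)$ be bounded and smooth, with
\begin{equation}\label{eq:MP}
v_\tau\ge yv''+(j+r^2d_1)v'+d_2v,
\end{equation}
where $j$ is a positive integer and $d_1,d_2$ are bounded. If $v\ge0$ initially, then $v\ge0$ at later times. Indeed, for large $\Lambda$ and any $\varepsilon>0$, the function $v+\varepsilon e^{\Lambda\tau}(1+y)$ cannot have a first zero. The operator $y\partial_y^2+j\partial_y$ is the radial part of $\Delta/2$ in $\mathbb R^{2j}$, so the strong maximum principle also applies.

To bound the coefficients we need that, uniformly in $t$ as $r\to\infty$,
\begin{equation}\label{eq:asym}
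u=r-\tfrac12\log r+c_0(t)+\epsilon(t,r),\qquad \partial_r^j\epsilon=O(r^{-1-j})\quad(j\ge0).
\end{equation}
For $u_0$ this is the usual expansion of $I_0$. One Cole--Hopf step is $u(t,r)=\zeta^{-1}\log\EX\exp(\zeta u(t_1,re_1+z))$, where $z$ is Gaussian with covariance $(t_1-t)I$. For $\zeta=0$ it is a plain expectation. On $|z|\le r/2$, by the induction hypothesis, the function
\[
u(t_1,re_1+z)-r+\tfrac12\log r-c_0(t_1)-z_1
\]
is $O(1+|z|)$, and its $j$th derivative in $r$ is $O((1+|z|)^2r^{-1-j})$ for all $j\ge0$. Insert a smooth cutoff in $z/r$ supported in this region and equal to one near zero. After dividing by $e^{\zeta r}r^{-\zeta/2}$, the discarded part and its derivatives decay faster than any power of $r$. Differentiating the remaining part under the expectation proves \eqref{eq:asym}.

Consequently $T\sim r^{-1}$, $C\sim r^{-2}/2$, $a\sim r^{-3}$, $b\sim r^{-4}$, $K\sim2/r$, $V\to4$ and $\rho\to2$. All these hold uniformly in $t$, and each $y$-derivative gains a factor $O(r^{-2})$. Together with $C>0$, and $a>0$ proved next, this makes all unknowns and all coefficients $d_1,d_2$ below bounded.

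\subsection{First inequalities}

Differentiating \eqref{eq:pde} and using $(r^2T)'=T+C$ gives
\begin{align}
T_\tau&=yT''+(2+\zeta r^2T)T'+\zeta T^2=-\tfrac12C(K-2\zeta T),\label{eq:T}\\
C_\tau&=yC''+(1+\zeta r^2T)C'+a+\zeta C^2,\label{eq:C}\\
a_\tau&=ya''+(3+\zeta r^2T)a'+\zeta(3T+C)a .\notag
\end{align}
The last equation preserves $a>0$, including at $r=0$. Hence $0<\omega<1$ for $r>0$.

The function $v=C(K-2\zeta T)=-2T_\tau$ solves $v_\tau=yv''+(2+\zeta r^2T)v'+\zeta(T+C)v$. It is initially nonnegative by \eqref{eq:bessel}, and it increases whenever $\zeta$ jumps down. Therefore
\begin{equation}\label{eq:Klow}
K\ge2\zeta T .
\end{equation}

\subsection{The function $V$ is nondecreasing}

Write $\partial=r\partial_r$. Equations \eqref{eq:T} and \eqref{eq:C} give
\[
r^2\omega_\tau=\tfrac12\partial^2\omega-\sigma\,\partial\omega+1-\omega^2+\zeta r^2T(\partial\omega-\sigma\omega).
\]
Substitute $\omega=(1+r^2V)^{-1/2}$ and let $v=(\log V)'$. This gives
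\begin{gather}
(\log V)_\tau=yv'+(3\omega^2-\sigma+\zeta r^2T)v+\tfrac14r^2(3\omega^2-1)v^2+E,\label{eq:V}\\
E=-(3\omega^2+2\omega)V+2\zeta T\,\frac{2+\omega}{1+\omega}.\notag
\end{gather}
We have the identities
\[
V'=Vv,\qquad \omega'=-\omega^3V(1+yv),\qquad T'=-\frac{\omega^2VT}{1+\omega},\qquad K=\omega V(1+\omega+\omega yv).
\]
Use the first three, and then \eqref{eq:Klow} with the fourth. Since $y\omega^2V\le1/2$, there are bounded $d,\tilde d$ such that
\[
E'=(6\omega+2)\omega^3V^2-\frac{4\zeta T\omega^2V}{(1+\omega)^2}+dv
\ \ge\ \Big(6\omega+2-\frac2{1+\omega}\Big)\omega^3V^2+\tilde dv\ \ge\ \tilde dv .
\]
The $y$-derivative of \eqref{eq:V} is therefore an inequality of the form \eqref{eq:MP} with $j=4$. Initially $v\ge0$ by Appendix~\ref{app:bessel}, so $v\ge0$ at all times. By \eqref{eq:ode}, $R\ge2\omega+\omega^2$. In particular $b>0$ and $K>0$.

\subsection{The function $K$ is nonincreasing}

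This is the planar counterpart of the log-convexity of $u_{xx}$ in $x^2$ used in \cite{loph}. We prove it together with the bound $\rho<9/2$.

First suppose that $K'\le0$ at a given time. By \eqref{eq:ode},
\[
r^2\rho'\le(\omega^{-1}+\rho)(3-\rho)+\sigma\rho(\rho-1).
\]
At $\rho=9/2$ the right side is $9-\frac3{2\omega}-\frac{63\omega}4\le9-\sqrt{189/2}<0$. Since $\rho=3$ at the origin, it follows that $\rho<9/2$ for all $r$ at that time.

Next we find the evolution of $K$. The function $v=a+b=-(\Delta u)'$ satisfies
\[
v_\tau=yv''+(2+\zeta r^2T)v'+\zeta\big[(T+C)v+2Cb+2Ta\big].
\]
Dividing by $C$ and using \eqref{eq:C}, we obtain
\[
K_\tau=yK''+\Big(2-\frac{r^2b}C+\zeta r^2T\Big)K'-K^2+\zeta\Big[(T+2C)K+\frac{2r^2a^2}C\Big].
\]
Differentiate in $y$, noting that $(r^2a^2)'=2ab-4a^2$. The result is a linear equation for $K'$, with an operator as in \eqref{eq:MP} with $j=3$, and with the source term
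\[
\zeta\Big[-(a+2b)K+2\Big(\frac{r^2a^2}C\Big)'\Big]=\frac{\zeta a^2}C\big(-2R^2+R-9+2\sigma\rho\big).
\]
If $\rho\le9/2$, the last parenthesis is at most $R-9\omega<0$. Initially $K'\le0$. So $K'\le0$ for as long as $\sup_r\rho\le9/2$.

The function $\rho$ is continuous and tends to $2$ at infinity uniformly in time. If it ever reached $9/2$, there would be a first time at which it does. At that time $K'\le0$, which forces $\rho<9/2$, a contradiction. Hence $\rho<9/2$ and $K'\le0$ at all times. This proves \eqref{eq:K}. By \eqref{eq:ode} we also have $r\partial_r\log(\sigma/\omega)=\rho-1<4$, so $\sigma/(r^4\omega)$ is nonincreasing.

Finally let $\mu$ be arbitrary. We know that $C,T>0$, and all the non-strict inequalities pass to the limit from step functions. If $\sigma$ vanished at some $r_1>0$, the last monotonicity would give $\sigma=0$ on $[r_1,\infty)$. Then $u_r$ would grow linearly, contradicting $|\nabla u|\le1$. So $a>0$ for $r>0$. \qed

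\section{Distribution of the cavity field}\label{app:density}

We prove Lemma~\ref{lem:density} by adapting the density comparison of \cite{loph} to the plane. The density of $|he_1+B_t|^2/2$ is
\begin{equation}\label{eq:p0}
p_0=t^{-1}e^{-(h^2/2+y)/t}I_0(\kappa r),\qquad \ell_0:=(\log p_0)'=-1/t+\kappa^2T_0(\kappa r).
\end{equation}
Write $p=e^{\zeta u}p_0F$. Since $u''=-a$ and $\ell_0'=-\eta(\kappa r)/r^4$, it suffices to show that $v=(\log F)'$ is bounded and $v'\ge0$. We show at the same time that $v\le0$.

Where $\zeta$ is constant, $X$ is the Doob transform of Brownian motion by $e^{\zeta u}$, so $p_0F$ solves the heat equation. Before the first positive jump time, $F$ is constant. At a jump of size $\delta>0$, $F$ is multiplied by $e^{-\delta u}$. This adds $-\delta T$ to $v$ and $\delta a$ to $v'$, which preserves both signs.

Let $F_1$ be the value of $F$ just after a jump at $t_1>0$, and let $\alpha=t_1/t$. Until the next jump, the Brownian bridge formula gives
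\[
F(t,X)=\frac1{I_0(\kappa|X|)}\int e^{\kappa x\cdot X}\,\EX F_1\big(\alpha X+(1-\alpha)hx+\sqrt{t_1(1-\alpha)}\,Z\big)\,dx ,
\]
with $x$ uniform on the unit circle. By induction $F$ is positive, and each of its spatial derivatives is bounded by a constant times $F$. Hence $v$, $v'$ and $r^2v'=\partial_r^2\log F-v$ are bounded. Between jumps, the heat equation yields
\begin{align*}
\partial_tv&=yv''+\big(2+r^2(v+\ell_0)\big)v'+\big(v+(r^2\ell_0)'\big)v,\\
\partial_tv'&=yv'''+\big(3+r^2(v+\ell_0)\big)v''+\big(4v+r^2v'+2(r^2\ell_0)'\big)v'+(r^2\ell_0)''v .
\end{align*}
Here $(r^2\ell_0)'=-2/t+\kappa^2(T_0+C_0)$ is bounded, and $(r^2\ell_0)''=-2\kappa^4T_0C_0\le0$ by \eqref{eq:bessel}. The maximum principle applied to the first equation gives $v\le0$. The source in the second is then nonnegative, so $v'\ge0$. \qed

\section{Control of the external field}\label{app:field}

We prove Lemma~\ref{lem:field}. There is nothing to prove if $h=0$, so let $h>0$.

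The process $|X_t|^2$ solves the equation of a squared Bessel process of dimension two, with the extra drift $2\zeta ru_r\ge0$. By the comparison theorem for one-dimensional diffusions \cite[Theorem~VI.1.1]{iw}, $|X_t|$ is stochastically larger than $|he_1+B_t|$. By Lemma~\ref{lem:shape}, the function $u_r^2-t(C^2+T^2)$ is increasing in $r$. Therefore
\[
0\ge D(t)\ge\int_0^\infty\big[u_r^2-t(C^2+T^2)\big]p_0\,dy=t\int_0^\infty T^2\big[\beta(\kappa r)-\sigma^2\big]p_0\,dy .
\]
For the equality we wrote $p_0=t\kappa^2T_0(\kappa r)p_0-tp_0'$, by \eqref{eq:p0}, in the term containing $u_r^2$, and integrated by parts using $(u_r^2)'=2TC$.

So there is a radius $r_*>0$ with $\beta(\kappa r_*)\le\sigma_*^2$, where a star denotes evaluation at $r_*$. Write $\xi=\kappa r$. By \eqref{eq:beta},
\[
\xi_*^2\le\sigma_*^2(2+\sigma_*^2)\le3\sigma_*^2 .
\]
The two monotonicity statements of Lemma~\ref{lem:shape} carry this information to all radii.

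For $r\le r_*$, use that $\sigma/(r^4\omega)$ is nonincreasing and that $\sigma_*^3\omega_*\le27/256$:
\[
\eta(\xi)\le\frac{\xi^4}8\le\frac{\xi_*^4\omega_*}{8\sigma_*}\,\frac\sigma\omega\le\frac98\sigma_*^3\omega_*\,\frac\sigma\omega\le\frac\sigma{4\omega}.
\]
This implies the claim for $r\le r_*$.

For $r\ge r_*$, use that $(1-\omega^2)/(r^2\omega^2)$ is nondecreasing:
\[
\frac{\xi^2\omega^2}{1-\omega^2}\le\frac{\xi_*^2\omega_*^2}{1-\omega_*^2}\le\sigma_*\omega_*\,\frac{\omega_*(2+\sigma_*^2)}{1+\omega_*}\le\frac14 .
\]
The last step uses $\sigma_*\omega_*\le1/4$ and $\omega_*(1+\sigma_*^2)\le1$. With \eqref{eq:beta} we get $(1+2\beta(\xi))^2\le1+4\xi^2\le\omega^{-2}$, that is, $\beta(\xi)\le\sigma/(2\omega)$. Using \eqref{eq:beta} once more, $\eta(\xi)\le\sigma^2/(2\omega)$. Hence $2\omega(1+\omega)\eta(\xi)\le\sigma(1-\omega^2)\le\sigma$. \qed

\end{document}
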